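\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Inn}{\operatorname{Inn}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\AID}{\operatorname{AID}}
\newcommand{\Sha}{\operatorname{Sha}}
\newcommand{\Rf}{\operatorname{Ref}}
\newcommand{\g}{\mathfrak g}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}

\title[Class-Preserving Automorphisms and Diophantine Problems]{Class-Preserving Automorphisms, Diophantine Problems and Isospectral Deformations}
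\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We answer Yadav's problem of recognising the finite $p$-groups of class two whose class-preserving automorphisms are all inner. We give a criterion, and show that the property is NP-complete for every prime $p$. Over any field, the same question for two-step nilpotent Lie algebras is equivalent to the solvability of polynomial equations. As a consequence, deciding whether a two-step nilmanifold has an isospectral deformation is equivalent to Hilbert's tenth problem over $\Q$. We also obtain the sharp bound in Sah's problem on the nilpotency class of $\Out_c(G)$ for metabelian groups whose derived subgroup has small rank.
\end{abstract}

\maketitle

\section{Introduction}

An automorphism of a finite group $G$ is class-preserving if it fixes every conjugacy class, or equivalently every irreducible character. Burnside \cite{Bur} discovered that such an automorphism need not be inner, his examples being $p$-groups of class two. The quotient $\Out_c(G)$ of the group of class-preserving automorphisms by the inner ones has been studied ever since; see the surveys \cite{Kun}, \cite{Yad}.

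The Lie algebra version of this group arose in geometry. Gordon and Wilson \cite{GW} used almost inner derivations to construct the first non-trivial continuous isospectral deformations of compact manifolds. Ouyang and Pesce \cite{OP} showed that on two-step nilmanifolds every isospectral deformation by left invariant metrics comes from a version of this construction.

Even in class two, it has not been known how to tell whether such automorphisms exist. Yadav \cite[Problem 6.2]{Yad} asks for necessary and sufficient conditions for a finite $p$-group of class two to have $\Out_c(G)=1$. Answers are known for special families, such as groups with cyclic derived subgroup and Camina groups (see \cite{Yad}). For Lie algebras, Burde, Dekimpe and Verbeke treated several families, including two-step algebras with two-dimensional derived algebra \cite{BDV1}, \cite{BDV2}. Dietrich and de Graaf \cite{DdG} developed a computational approach to the general case.

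We determine the exact difficulty of the problem. A short duality argument gives a criterion for all groups of class two. Our main result is that every system of polynomial equations can be encoded in this criterion. In particular, unless $\mathrm P=\mathrm{NP}$, no necessary and sufficient condition can be checked in polynomial time. The closest earlier hardness results we know concern the MinRank problem \cite{BFS}, which asks for one matrix of low rank in a given family. Here one has to decide whether the tensors of rank one \emph{span} a given space, and that space has to come from a commutator map.

A second problem goes back to Sah \cite{Sah}. He proved that $\Out_c(G)$ has class at most $c-1$ when $G$ is nilpotent of class $c$, and that it can be non-abelian. The problem is to find the sharp bound \cite[Problem 6.5]{Yad}. We do not settle this in general. We show that for metabelian groups whose derived subgroup has fewer than $p$ generators the bound is $2$, whatever $c$ is.

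The sections are arranged as follows.\\
Section 2 fixes the notation and recalls reflexive spaces of operators.\\
Section 3 contains the criterion (Theorem \ref{crit}).\\
Section 4 attaches to a system of equations a two-step nilpotent Lie algebra which has a non-inner almost inner derivation exactly when the system has no solution (Theorem \ref{univ}).\\
Section 5 deduces NP-completeness for $p$-groups (Theorem \ref{np}) and the equivalence with Diophantine problems for Lie algebras (Theorem \ref{dio}).\\
Section 6 applies this to nilmanifolds (Theorem \ref{spec}).\\
Section 7 proves the bound for metabelian groups (Theorem \ref{meta}).\\
The Appendix verifies that this bound is attained.

\section{Preliminaries}

For a group $G$ we write $G'$ for its derived subgroup and $Z(G)$ for its center.

\begin{defn}
The group $\Aut_c(G)$ consists of the automorphisms of $G$ that send every element to a conjugate of itself. We put $\Out_c(G)=\Aut_c(G)/\Inn(G)$, and call $G$ \emph{rigid} if this group is trivial.
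\end{defn}

\begin{defn}
A derivation $D$ of a finite dimensional Lie algebra $\g$ over a field $k$ is \emph{almost inner} if $Dx\in[\g,x]$ for all $x\in\g$. These derivations form a vector space $\AID(\g)$. Following \cite{KO}, we put $\Sha(\g)=\AID(\g)/\Inn(\g)$. We call $\g$ \emph{rigid} if $\Sha(\g)=0$.
\end{defn}

The word ``rigid'' is used only in this sense. The next description is well known, see \cite{Yad}.

\begin{lem}\label{hom}
Let $G'\le W\le Z(G)$ and $V=G/W$. Write $V$ and $W$ additively, so that the commutator is a biadditive map $V\times V\to W$. Then
\[
\Aut_c(G)\cong\{f\in\Hom(V,W): f(v)\in[v,V]\text{ for all }v\in V\},
\]
and the inner automorphisms correspond to the maps $[\,\cdot\,,w]$, $w\in V$.
\end{lem}

\begin{proof}
The conjugacy class of $g$ is $g[g,G]$. If $\alpha\in\Aut_c(G)$, then $g\mapsto g^{-1}\alpha(g)$ has central values, so it is a homomorphism, and it is trivial on $W$. Conversely, for $f\in\Hom(V,W)$ the map $g\mapsto g\,f(gW)$ is an endomorphism inducing the identity on $W$ and on $V$. So it is an automorphism. Composition corresponds to addition.
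\end{proof}

The same description holds for a Lie algebra $\g$ with a central subspace $W\supseteq[\g,\g]$. Indeed, an almost inner derivation kills $W$ and has values in $W$, and every linear map with these two properties is a derivation.

\begin{defn}
Let $X$, $Y$ be finite dimensional vector spaces and $M\subseteq\Hom(X,Y)$ a subspace. Its \emph{reflexive closure} is
\[
\Rf(M)=\{f\in\Hom(X,Y): f(x)\in Mx\text{ for all }x\in X\}.
\]
\end{defn}

We identify $\Hom(X,Y)$ with the space of bilinear forms on $X\times Y^*$. A \emph{zero} of $M$ is a pair in $X\times Y^*$ at which all forms in $M$ vanish. A vector lies in $Mx$ exactly when it is killed by every functional killing $Mx$. Therefore
\begin{equation}\label{zeros}
f\in\Rf(M)\iff f\text{ vanishes at every zero of }M.
\end{equation}
This is the usual rank one test for reflexivity, see \cite{Az}.

\section{A Criterion for Rigidity}

The test (\ref{zeros}) has a version for finite groups. Let $G$ be a finite group of class at most two, with $V$ and $W$ as in Lemma \ref{hom}. For a finite abelian group $A$ put $\widehat A=\Hom(A,\Q/\Z)$. Define
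\[
\partial:V\otimes\widehat W\to\widehat V,\qquad \partial(v\otimes\lambda)=\lambda([v,\,\cdot\,]).
\]
Let $K$ be the kernel of $\partial$, and let $K_0$ be the subgroup generated by the elementary tensors $v\otimes\lambda$ that lie in $K$.

\begin{thm}\label{crit}
The group $\Out_c(G)$ is dual to $K/K_0$. In particular, $G$ is rigid if and only if $K$ is generated by elementary tensors.
\end{thm}

\begin{proof}
The pairing $\langle f,v\otimes\lambda\rangle=\lambda(f(v))$ identifies $\Hom(V,W)$ with the dual of $V\otimes\widehat W$. The annihilator of the subgroup $\{[\,\cdot\,,w]:w\in V\}$ is $K$. So this subgroup, which is $\Inn(G)$, equals $K^\perp$.

Next, $f(v)\in[v,V]$ if and only if $\lambda(f(v))=0$ for every $\lambda$ vanishing on the subgroup $[v,V]$. These are the $\lambda$ with $v\otimes\lambda\in K$. Hence $\Aut_c(G)=K_0^\perp$, and $\Out_c(G)=K_0^\perp/K^\perp$ is dual to $K/K_0$.
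\end{proof}

For Lie algebras no assumption on the class is needed.

\begin{pro}\label{liecrit}
Let $D_1,\dots,D_s$ be derivations of $\g$ giving a basis of $\Der(\g)/\Inn(\g)$. Then $\g$ is rigid if and only if there are $x_1,\dots,x_s\in\g$ and $\lambda_1,\dots,\lambda_s\in\g^*$ such that $\lambda_i([\g,x_i])=0$ for all $i$ and the matrix $(\lambda_i(D_jx_i))_{i,j}$ is invertible.
\end{pro}

\begin{proof}
Each pair $(x,\lambda)$ with $\lambda([\g,x])=0$ defines a functional $D\mapsto\lambda(Dx)$ on $\Der(\g)/\Inn(\g)$. By (\ref{zeros}), $\Sha(\g)$ is the common kernel of these functionals. It vanishes exactly when $s$ of them are linearly independent.
\end{proof}

\section{Encoding Polynomial Equations}

Any system of polynomial equations can be replaced by one of degree at most two, by introducing a new unknown for each intermediate product. This takes polynomial time and preserves solvability over every field. So let $\Sigma$ be a system
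\[
\sum_{a,b=1}^n q^j_{ab}\,t_at_b=0\qquad(1\le j\le e),
\]
where $t_1=1$, the unknowns are $t_2,\dots,t_n$, and the coefficients lie in a commutative ring $A$.

\begin{thm}\label{univ}
There is a two-step nilpotent Lie algebra $\g_\Sigma$ over $A$, free of rank $O((n+e)^2)$, with the following property. For every homomorphism from $A$ to a field $k$,
\[
\dim_k\Sha(\g_\Sigma\otimes_Ak)=
\begin{cases}
0&\text{if $\Sigma$ has a solution in $k$,}\\
1&\text{otherwise.}
\end{cases}
\]
The structure constants of $\g_\Sigma$ are $0$, $\pm1$ and $\pm q^j_{ab}$, and can be written down in polynomial time.
\end{thm}

We carry out the construction over $k$, using bases that do not depend on $k$. There are two steps. The first produces a space of operators whose reflexive closure detects solvability. The second turns it into a Lie algebra without creating further almost inner derivations.

\subsection{A space of bilinear forms}
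List the bilinear forms
\[
\sum_{a,b}q^j_{ab}\,x_ay_b\quad(1\le j\le e),\qquad x_1y_a-x_ay_1\quad(2\le a\le n)
\]
as $B_1,\dots,B_r$, where $r=e+n-1$. They have a common zero with $x_1y_1\ne0$ if and only if $\Sigma$ has a solution. Indeed, we may scale so that $x_1=y_1=1$, and then the second group of forms says that $x_a=y_a$ for all $a$.

Let $X$ and $Y^*$ be spaces of dimension $d=n+r+1$, with coordinates
\[
x_0,x_1,\dots,x_n,u_1,\dots,u_r\qquad\text{and}\qquad y_0,y_1,\dots,y_n,v_1,\dots,v_r
\]
respectively. Let $M\subseteq\Hom(X,Y)$ be spanned by the $2r+2$ forms
\begin{equation}\label{forms}
B_j+u_jv_j,\quad x_0v_j\quad(1\le j\le r),\qquad (x_1-x_0)y_0,\qquad x_0(y_1-y_0).
\end{equation}
The products $u_jv_j$ are slack terms. The forms $x_0v_j$ switch them off when $x_0\neq0$.

\begin{pro}\label{ref}
The forms (\ref{forms}) are linearly independent. The space $\Rf(M)/M$ has dimension $0$ if $\Sigma$ has a solution in $k$, and dimension $1$ otherwise.
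\end{pro}

\begin{proof}
Put $f=x_0y_0$ and $M^+=M+kf$. The space $M^+$ is spanned by the forms $B_j+u_jv_j$ together with the monomials
\begin{equation}\label{monos}
x_0v_j\quad(1\le j\le r),\qquad x_1y_0,\qquad x_0y_1,\qquad x_0y_0.
\end{equation}
These $2r+3$ forms are independent, since each contains a monomial occurring in none of the others. So the forms (\ref{forms}) are independent and $f\notin M$.

We claim that $\Rf(M^+)=M^+$. Let $g$ vanish at every zero of $M^+$. After subtracting an element of $M^+$, we may assume that the monomials $u_jv_j$ and the monomials (\ref{monos}) do not occur in $g$. Consider a monomial which is not one of these and is not of the form $x_ay_b$ with $1\le a,b\le n$. It occurs in no element of $M^+$. So the corresponding pair of coordinate vectors is a zero of $M^+$, and the monomial does not occur in $g$ either. Thus
\[
g=\sum_{a,b=1}^n g_{ab}\,x_ay_b .
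\]
Now choose $x_1,\dots,x_n,y_1,\dots,y_n$ arbitrarily, and put
\[
x_0=y_0=0,\qquad v_j=1,\qquad u_j=-B_j(x,y).
\]
This is a zero of $M^+$. Hence $g=0$, which proves the claim.

It follows that $M\subseteq\Rf(M)\subseteq M\oplus kf$. By (\ref{zeros}), $f\notin\Rf(M)$ if and only if $M$ has a zero with $x_0y_0\ne0$. At such a zero, $v_j=0$ for all $j$, $x_1=x_0$ and $y_1=y_0$. So the $B_j$ vanish and $x_1y_1\neq0$. Conversely, a common zero of the $B_j$ with $x_1y_1\ne0$ extends to such a zero of $M$, by putting $x_0=x_1$, $y_0=y_1$ and $u_j=v_j=0$.
\end{proof}

\subsection{The Lie algebra}
For this step $M$ may be any subspace of $\Hom(X,Y)$. Let $Y_1$ be a space of the same dimension as $X$, and put
\[
W=Y\oplus Y_1,\qquad L=M\oplus\Hom(X,Y_1)\subseteq\Hom(X,W).
\]

\begin{lem}\label{pad}
\mbox{}
\begin{enumerate}
\item $\Rf(L)/L\cong\Rf(M)/M$.
\item If $h:L\to W$ is linear and $h(l)\in l(X)$ for every $l\in L$, then there is $x\in X$ with $h(l)=l(x)$ for all $l\in L$.
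\end{enumerate}
\end{lem}

\begin{proof}
(1) For $x\ne0$ we have $Lx=Mx\oplus Y_1$. So $\Rf(L)=\Rf(M)\oplus\Hom(X,Y_1)$.

(2) For $\varphi\in X^*$ and $y\in Y_1$, let $\varphi\otimes y\in L$ be the map $x\mapsto\varphi(x)y$. By hypothesis, $h(\varphi\otimes y)\in ky$. For fixed $\varphi$, the linear map $y\mapsto h(\varphi\otimes y)$ therefore preserves every line in $Y_1$, and so is a scalar $c(\varphi)$. This scalar is linear in $\varphi$, so $c(\varphi)=\varphi(x)$ for some $x\in X$. Subtracting evaluation at $x$ from $h$ preserves the hypothesis. We may thus assume that $h$ vanishes on $\Hom(X,Y_1)$, and must show that it vanishes on $M$.

Let $m\in M$, and let $\nu:X\to Y_1$ be an isomorphism. For some $x'\in X$,
\[
h(m)=h(m+\nu)=m(x')+\nu(x').
\]
But $h(m)\in m(X)\subseteq Y$. So $\nu(x')=0$, whence $x'=0$ and $h(m)=0$.
\end{proof}

Let $\g(M)=L\oplus X\oplus W$, with $L$ and $X$ abelian, $W$ central, and $[l,x]=l(x)$.

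\begin{pro}\label{lie}
$\Sha(\g(M))\cong\Rf(M)/M$.
\end{pro}

\begin{proof}
A linear map $\g(M)/W\to W$ is a pair of maps $f:X\to W$ and $h:L\to W$. Since $[\g(M),l+x]=Lx+l(X)$, the pair is an almost inner derivation if and only if
\[
f(x)+h(l)\in Lx+l(X)\qquad(x\in X,\ l\in L).
\]
Taking $l=0$ and then $x=0$ gives $f\in\Rf(L)$ and $h(l)\in l(X)$ for all $l$. These two conditions are clearly also sufficient. The derivation is inner if and only if $f\in L$ and $h$ is evaluation at a vector of $X$. Now apply Lemma \ref{pad}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{univ}]
Take $\g(M)$ for the space $M$ of Proposition \ref{ref}. Use the coordinate bases of $X$ and $W$, and the basis of $L$ consisting of the forms (\ref{forms}) and the matrix units of $\Hom(X,Y_1)$. The structure constants are as stated, and the same table defines $\g_\Sigma$ over $A$. Its rank is $d^2+3d+2r+2$. The dimension formula follows from Propositions \ref{ref} and \ref{lie}.
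\end{proof}

For $k=\F_p$, let $l\in L$ act on $X\oplus W$ by $x+w\mapsto x+w+l(x)$, and put
\[
G_\Sigma(p)=(X\oplus W)\rtimes L .
\]
This is a $p$-group of class two, of exponent $p$ when $p$ is odd. The subgroup $W$ is central, the quotient by it is $X\oplus L$, and the commutator map is the bracket of $\g(M)$ up to sign. Additive maps between $\F_p$-spaces are linear. So Lemma \ref{hom} gives the following.

\begin{cor}\label{group}
The group $\Out_c(G_\Sigma(p))$ is trivial if $\Sigma$ has a solution in $\F_p$, and has order $p$ otherwise.
\end{cor}

\begin{rem}
For $\Sigma$ with integer coefficients, the groups $G_\Sigma(p)$ have one table of commutators for all $p$. The equation $t^3=2$ thus gives a family whose member at $p$ is rigid exactly when $2$ is a cube modulo $p$. This is not a congruence condition on $p$.
\end{rem}

\section{The Recognition Problem}

By Lemma \ref{hom}, rigidity of a finite group of class two depends only on the map $V\times V\to W$. We take as input decompositions of $V$ and $W$ into cyclic groups, together with the commutators of the generators of $V$. This input has size polynomial in $\log|G|$.

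\begin{thm}\label{np}
For every prime $p$, deciding whether a finite $p$-group of class two is rigid is NP-complete. It remains so for groups with $V$ and $W$ elementary abelian and $|\Out_c(G)|\le p$, and, when $p$ is odd, for such groups of exponent $p$.
\end{thm}

\begin{proof}
Suppose $G$ is rigid. By Theorem \ref{crit}, $K$ is generated by elementary tensors, and at most $\log_p|V\otimes\widehat W|$ of them are needed. This number is polynomial in the size of the input. That given tensors lie in $K$ and generate it can be checked in polynomial time by Smith normal form \cite{KB}. So the problem is in NP.

For hardness we reduce from 3-SAT. Impose $t^2=t$ on each Boolean variable, and write the negation of $t$ as $1-t$. Encode a clause $a\vee b\vee c$ by a new unknown $s$ and the equations
\[
s=(1-a)(1-b),\qquad s(1-c)=0 .
\]
The resulting system $\Sigma$ is solvable in $\F_p$ if and only if the formula is satisfiable. By Corollary \ref{group}, this happens if and only if $G_\Sigma(p)$ is rigid.
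\end{proof}

Theorems \ref{crit} and \ref{np} together are our answer to Yadav's problem. Rigidity always has a short certificate, namely a generating set of elementary tensors. Unless $\mathrm{NP}=\mathrm{coNP}$, there is no comparable certificate for the existence of a non-inner class-preserving automorphism. The automorphism itself is not one, since one would have to verify that it preserves every class.

We turn to Lie algebras, given by structure constants.

\begin{thm}\label{dio}
Let $k$ be a field. Each of the following problems reduces to each of the others, using a polynomial number of field operations and tests for equality.
\begin{enumerate}
\item Does a given system of polynomial equations have a solution in $k$?
\item Is a given two-step nilpotent Lie algebra over $k$ rigid?
\item Is a given finite dimensional Lie algebra over $k$ rigid?
\end{enumerate}
\end{thm}

\begin{proof}
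Theorem \ref{univ} reduces (1) to (2), which is a special case of (3). Given $\g$, we compute $D_1,\dots,D_s$ as in Proposition \ref{liecrit} by linear algebra. Let $b_1,\dots,b_m$ be a basis of $\g$. That proposition says that $\g$ is rigid if and only if the system
\[
\lambda_i([b_a,x_i])=0,\qquad \sum_{i=1}^s c_{li}\,\lambda_i(D_jx_i)=\delta_{lj}
\]
has a solution. Here $1\le a\le m$ and $1\le i,j,l\le s$, and the unknowns are the $c_{li}$ and the coordinates of the $x_i$ and $\lambda_i$. This reduces (3) to (1).
\end{proof}

\begin{cor}
No algorithm decides whether a two-step nilpotent Lie algebra over $\F_p(t)$ has a non-inner almost inner derivation. Over $\Q$, such an algorithm exists if and only if Hilbert's tenth problem over $\Q$ is decidable.
\end{cor}

\begin{proof}
Solvability of polynomial equations over $\F_p(t)$ is undecidable, by Pheidas \cite{Phe} for odd $p$ and by Videla \cite{Vid} for $p=2$. Both statements now follow from Theorem \ref{dio}.
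\end{proof}

\section{Isospectral Deformations of Nilmanifolds}

Let $\g$ be a two-step nilpotent Lie algebra over $\Q$, and let $N$ be the simply connected Lie group with Lie algebra $\g_\R=\g\otimes\R$. Let $\Gamma$ be a lattice in $N$ such that $\log\Gamma$ spans $\g$ over $\Q$. Every compact two-step nilmanifold is of the form $\Gamma\backslash N$ for such data. A left invariant metric $g$ on $N$ descends to $\Gamma\backslash N$.

\begin{defn}
We call $(\Gamma\backslash N,g)$ \emph{deformable} if there is a continuous family of left invariant metrics $g_t$, with $g_0=g$, such that the manifolds $(\Gamma\backslash N,g_t)$ have the same Laplace spectrum and are not all isometric.
\end{defn}

An automorphism $\Phi$ of $N$ is \emph{$\Gamma$-almost inner} if $\Phi(\gamma)$ is conjugate in $N$ to $\gamma$ for every $\gamma\in\Gamma$. We need three known facts.

\begin{thm}\label{known}
\mbox{}
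\begin{enumerate}
\item \textup{(\cite{GW}, \cite{Gor})} If $\Phi$ is $\Gamma$-almost inner, then $(\Gamma\backslash N,\Phi^*g)$ and $(\Gamma\backslash N,g)$ are isospectral.
\item \textup{(\cite{OP})} If $g_t$ is a continuous family of left invariant metrics that are isospectral on $\Gamma\backslash N$, then $g_t=\Phi_t^*g_0$ for $\Gamma$-almost inner automorphisms $\Phi_t$.
\item \textup{(\cite{GW})} Two left invariant metrics $g,g'$ give isometric manifolds $\Gamma\backslash N$ if and only if $g'=\Psi^*g$ for an automorphism $\Psi$ of $N$ with $\Psi(\Gamma)$ conjugate to $\Gamma$.
\end{enumerate}
\end{thm}

The following restatement is essentially contained in these papers. We include the proof because it matters that the condition is one over $\Q$.

\begin{pro}\label{deform}
$(\Gamma\backslash N,g)$ is deformable if and only if the rational Lie algebra $\g$ is not rigid.
\end{pro}

\begin{proof}
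Identify automorphisms of $N$ with those of $\g_\R$. The conjugacy class of $\exp x$ is $\exp(x+[\g_\R,x])$, and every element of $\g$ is a rational multiple of an element of $\log\Gamma$. So $\Phi$ is $\Gamma$-almost inner exactly when $\Phi-1$ lies in
\[
\mathcal A=\{D\in\End(\g_\R):Dx\in[\g_\R,x]\text{ for all }x\in\g\}.
\]
Each $D\in\mathcal A$ kills $[\g_\R,\g_\R]$ and has values in it. Hence $D$ is a derivation, $1+D$ is an automorphism, and $DD'=0$ for $D,D'\in\mathcal A$. As $\mathcal A$ is defined by rational linear equations, $\mathcal A=\AID(\g)\otimes\R$. The inner automorphisms of $N$ are the $1+D$ with $D\in\Inn(\g)\otimes\R$.

If $\g$ is rigid, parts (2) and (3) of Theorem \ref{known} show that the manifold is not deformable.

Otherwise, choose a non-inner $D\in\mathcal A$ and put $\Phi_t=1+tD$. The metrics $\Phi_t^*g$ are isospectral by part (1). Let $C$ be the group of automorphisms of $N$ preserving $g$, and $\Delta$ the countable group of those preserving $\Gamma$. If $\Phi_t^*g$ and $g$ give isometric manifolds, then by part (3) we have $\Phi_t\in C\Inn(N)\delta$ for some $\delta\in\Delta$.

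Suppose the same $\delta$ occurs for $s$ and $t$. Then $\Phi_{t-s}=\Phi_t\Phi_s^{-1}=\kappa\iota$, with $\kappa\in C$ and $\iota$ inner. The map $\kappa=\Phi_{t-s}\iota^{-1}$ is both orthogonal and unipotent, so $\kappa=1$. Thus $(t-s)D$ is inner, and $s=t$. Hence only countably many $t$ give a manifold isometric to the original one.
\end{proof}

Combining this with Theorem \ref{dio} gives the following.

\begin{thm}\label{spec}
From a system $\Sigma$ of polynomial equations with rational coefficients one can construct a compact two-step nilmanifold which is deformable if and only if $\Sigma$ has no rational solution. Deciding from the structure constants of $\g$ whether $(\Gamma\backslash N,g)$ is deformable is equivalent to Hilbert's tenth problem over $\Q$.
\end{thm}

\section{The Nilpotency Class of $\Out_c(G)$}

For vector spaces over a large field, the next lemma is a classical observation of Flanders \cite{Fla} and Amitsur \cite{Ami}. We need it for finite abelian groups.

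\begin{lem}\label{generic}
Let $W$ be a finite abelian $p$-group with $n<p$ generators, and let $E$ be an additive subgroup of $\End(W)$. Choose $\xi\in W$ with $|E\xi|$ maximal. If $\ell\in E$ and $\ell\xi=0$, then $\ell W\subseteq E\xi$.
\end{lem}

\begin{proof}
Suppose that $\ell\eta\notin E\xi$ for some $\eta\in W$. Put
\[
p^a=[W:E\xi],\qquad p^b=[W:E\xi+\Z\ell\eta],
\]
so that $b<a$. Write $W=\Z^n/\Lambda$, and let $e_1,\dots,e_s$ generate $E$. Choose lifts $a_i$, $b_i$, $y\in\Z^n$ of $e_i\xi$, $e_i\eta$, $\ell\eta$ respectively.

Let $P(t)$ be the matrix whose columns are the vectors $a_i+tb_i$, a basis of $\Lambda$, and the vector $ty$. Note that $ty$ lifts $\ell(\xi+t\eta)$. So for $t\in\Z$ the columns generate the preimage of $E(\xi+t\eta)$ in $\Z^n$. The index $[W:E(\xi+t\eta)]$ is therefore the greatest common divisor of the $n\times n$ minors of $P(t)$.

Let $P'(t)$ be the same matrix with last column $y$. The minors of $P'(0)$ have greatest common divisor $p^b$. So some minor $\delta'(t)$ of $P'(t)$ has constant term of $p$-adic valuation $b$. The corresponding minor $\delta(t)$ of $P(t)$ is $\delta'(t)$ or $t\delta'(t)$. It has degree at most $n$, and one of its coefficients has valuation $b$.

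Write $\delta=p^c\delta_0$, with $c\le b$ and $\delta_0\not\equiv0\pmod p$. Since $n<p$, there is $t\in\Z$ with $p\nmid\delta_0(t)$. For this $t$ we get $[W:E(\xi+t\eta)]\le p^c<p^a$, contrary to the choice of $\xi$.
\end{proof}

\begin{thm}\label{meta}
Let $G$ be a finite metabelian group. Suppose that for every prime $p$ the Sylow $p$-subgroup of $G'$ is generated by fewer than $p$ elements. Then $\Out_c(G)$ is nilpotent of class at most two.
\end{thm}

\begin{proof}
Write $W=G'$ additively. Let $R\subseteq E$ be the subrings of $\End(W)$ generated by $\Inn(G)$ and by $\Aut_c(G)$ respectively. Every $\alpha\in\Aut_c(G)$ acts trivially on $G/G'$, and $G'$ acts trivially on $W$. So $\alpha$ commutes with $R$. Also $\alpha w\in Rw$ for each $w\in W$. It follows that $Ew=Rw$.

Apply Lemma \ref{generic} to each Sylow subgroup of $W$, and let $\xi$ be the sum of the elements obtained. Then
\begin{equation}\label{contain}
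\ell\in E,\ \ell\xi=0\quad\Longrightarrow\quad\ell W\subseteq E\xi=R\xi .
\end{equation}
The subgroup $U=R\xi$ is normal in $G$. Let $S$ be the stabiliser of $\xi$ in $\Aut_c(G)$. Since every class-preserving automorphism sends $\xi$ to a conjugate, $\Aut_c(G)=\Inn(G)S$.

Let $\alpha\in S$. It acts trivially on $G/W$. It acts trivially on $W/U$, by (\ref{contain}) with $\ell=\alpha-1$. It acts trivially on $U$, because it fixes $\xi$ and commutes with $R$. So $S$ acts trivially on the three factors of the series of normal subgroups
\[
G\ge W\ge U\ge1 .
\]
By Kaloujnine's theorem \cite{Kal}, a group of automorphisms acting trivially on the factors of such a series of length $m$ is nilpotent of class at most $m-1$. Hence $S$ has class at most two, and so has its quotient $\Out_c(G)$.
\end{proof}

\begin{cor}\label{sharp}
Let $p\ge11$ and $c\ge3$. Among the metabelian $p$-groups $G$ of class $c$ for which $G'$ has fewer than $p$ generators, the largest nilpotency class of $\Out_c(G)$ is exactly $2$.
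\end{cor}

\begin{proof}
Take the group $G_1$ of Proposition \ref{example} and the group
\[
G_2=\langle a,b\mid a^{p^c}=b^{p^{c-1}}=1,\ b^{-1}ab=a^{1+p}\rangle ,
\]
which has class $c$ and cyclic derived subgroup. Then $G_1\times G_2$ is metabelian of class $c$, and its derived subgroup has at most ten generators. Its group of class-preserving outer automorphisms contains the non-abelian group $\Out_c(G_1)$. The upper bound is Theorem \ref{meta}.
\end{proof}

\begin{rem}
We do not know whether the hypothesis on the number of generators can be dropped, and we know no finite $p$-group for which $\Out_c(G)$ has class three. Sah's problem for arbitrary $p$-groups remains open.
\end{rem}

\appendix

\section{A Non-abelian Example}

The first examples with non-abelian $\Out_c(G)$ are due to Sah \cite{Sah}. The group below has the same order as the smallest of his, and we make no claim that it is new. We verify the properties used in Corollary \ref{sharp}.

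Let $F=\F_{p^3}$, with Frobenius automorphism $\sigma$. Let $R=F\oplus Ft\oplus Ft^2$ be the ring in which $ta=\sigma(a)t$ for $a\in F$ and $t^3=0$. Put $J=tR$. Every element $a\in J^i\setminus J^{i+1}$ is a unit times $t^i$, so $aR=J^i$ and $aJ=Ja$. The group $B=1+J$ is non-abelian, and $1+J^2$ is a central subgroup containing $B'$. Let $G_1=R\rtimes B$, with
\[
(a,b)(a',b')=(a+ba',bb').
\]

\begin{pro}\label{example}
The group $G_1$ has class at most three, its derived subgroup is elementary abelian of order at most $p^9$, and $B$ embeds in $\Out_c(G_1)$.
\end{pro}

\begin{proof}
We have $G_1'\subseteq J\times(1+J^2)$, which is elementary abelian of order $p^9$. Its commutator with $G_1$ lies in the central subgroup $J^2$. So the class is at most three.

For $u\in B$ put $\rho_u(a,b)=(au^{-1},b)$. This defines an action of $B$ on $G_1$ by automorphisms. To see that $\rho_u$ is class-preserving, we consider two cases.

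If $b\notin1+J^2$, then $au^{-1}-a\in J=(1-b)R$, say $au^{-1}-a=(1-b)a'$. Conjugation by $(a',1)$ sends $(a,b)$ to $\rho_u(a,b)$.

If $b\in1+J^2$, then $b$ is central in $B$. We have $au^{-1}\in a+aJ=a+Ja$, so $au^{-1}=ca$ for some $c\in B$. Conjugation by $(0,c)$ sends $(a,b)$ to $\rho_u(a,b)$.

Finally, an inner automorphism acts on $R$ as left multiplication by some $c\in B$. If $\rho_u$ is inner, then $ca=au^{-1}$ for all $a\in R$. So $c=u^{-1}$, and $c$ commutes with $F$. Since $\sigma$ and $\sigma^2$ are both non-trivial, $c=1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ami} S. A. Amitsur, \emph{Generalized polynomial identities and pivotal monomials}, Trans. Amer. Math. Soc. 114 (1965), 210--226.

\bibitem{Az} E. A. Azoff, \emph{On finite rank operators and preannihilators}, Mem. Amer. Math. Soc. 64 (1986), no. 357.

\bibitem{BDV1} D. Burde, K. Dekimpe and B. Verbeke, \emph{Almost inner derivations of Lie algebras}, J. Algebra Appl. 17 (2018), 1850214.

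\bibitem{BDV2} D. Burde, K. Dekimpe and B. Verbeke, \emph{Almost inner derivations of 2-step nilpotent Lie algebras of genus 2}, Linear Algebra Appl. 608 (2021), 185--202.

\bibitem{Bur} W. Burnside, \emph{On the outer automorphisms of a group}, Proc. London Math. Soc. (2) 11 (1913), 40--42.

\bibitem{BFS} J. F. Buss, G. S. Frandsen and J. O. Shallit, \emph{The computational complexity of some problems of linear algebra}, J. Comput. System Sci. 58 (1999), 572--596.

\bibitem{DdG} H. Dietrich and W. A. de Graaf, \emph{A computational approach to almost-inner derivations}, arXiv:2403.05905.

\bibitem{Fla} H. Flanders, \emph{On spaces of linear transformations with bounded rank}, J. London Math. Soc. 37 (1962), 10--16.

\bibitem{Gor} C. S. Gordon, \emph{The Laplace spectra versus the length spectra of Riemannian manifolds}, Contemp. Math. 51 (1986), 63--80.

\bibitem{GW} C. S. Gordon and E. N. Wilson, \emph{Isospectral deformations of compact solvmanifolds}, J. Differential Geom. 19 (1984), 241--256.

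\bibitem{Kal} L. Kaloujnine, \emph{\"Uber gewisse Beziehungen zwischen einer Gruppe und ihren Automorphismen}, Bericht \"uber die Mathematiker-Tagung in Berlin (1953), 164--172.

\bibitem{KB} R. Kannan and A. Bachem, \emph{Polynomial algorithms for computing the Smith and Hermite normal forms of an integer matrix}, SIAM J. Comput. 8 (1979), 499--507.

\bibitem{Kun} B. Kunyavski\u\i, \emph{Local-global invariants of finite and infinite groups: around Burnside from another side}, arXiv:1304.5053.

\bibitem{KO} B. Kunyavski\u\i\ and V. Z. Ostapenko, \emph{Tate--Shafarevich groups and algebras}, arXiv:2211.05406.

\bibitem{OP} H. Ouyang and H. Pesce, \emph{D\'eformations isospectrales sur les nilvari\'et\'es de rang deux}, C. R. Acad. Sci. Paris S\'er. I Math. 314 (1992), 621--623.

\bibitem{Phe} T. Pheidas, \emph{Hilbert's tenth problem for fields of rational functions over finite fields}, Invent. Math. 103 (1991), 1--8.

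\bibitem{Sah} C. H. Sah, \emph{Automorphisms of finite groups}, J. Algebra 10 (1968), 47--68.

\bibitem{Vid} C. R. Videla, \emph{Hilbert's tenth problem for rational function fields in characteristic 2}, Proc. Amer. Math. Soc. 120 (1994), 249--253.

\bibitem{Yad} M. K. Yadav, \emph{Class preserving automorphisms of finite $p$-groups: a survey}, arXiv:1002.1359.

\end{thebibliography}

\end{document}
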